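\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{sublemma}[theorem]{Sublemma}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bfA}{\mathbf{A}}
\newcommand{\bfB}{\mathbf{B}}
\newcommand{\bfC}{\mathbf{C}}
\newcommand{\bfF}{\mathbf{F}}
\newcommand{\GL}{\mathrm{GL}^+(2,\bR)}
\newcommand{\Twist}{\mathrm{Twist}}
\newcommand{\rank}{\mathrm{rank}}

\title{A short proof of the classification of algebraically primitive invariant subvarieties with quadratic field of definition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Apisa and Aulicino proved that, outside genus two, there is just one algebraically primitive invariant subvariety with quadratic field of definition: the $(1,1,1,7)$-locus of Eskin-McMullen-Mukamel-Wright. We give a shorter proof that uses no computer calculation. The main step is to split a zero in each possible position and compare the resulting changes in the heights of cylinders.
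\end{abstract}

\section{Introduction}

Every $\GL$ orbit closure in a stratum of translation surfaces is an algebraic variety cut out by real linear equations in period coordinates \cite{EM,EMM,Filip}. Such a variety $\cM$ is called an \emph{invariant subvariety}. Let $X\in\cM$ have genus $g$, and let $\Sigma$ be its set of zeros and marked points. We write $T\subseteq H^1(X,\Sigma;\bC)$ for the tangent space of $\cM$ and $V=p(T)$ for its image in absolute cohomology. Avila-Eskin-M\"oller \cite{AEM} showed that $V$ is symplectic, and the \emph{rank} of $\cM$ is $\frac12\dim V$. The elements of $T\cap\ker p$ are \emph{rel vectors}, and the dimension of this space is the \emph{rel} of $\cM$. The \emph{field of definition} is the smallest field $K$ over which the equations can be written. By Wright \cite{WrightField}, its degree $d$ satisfies $d\cdot\rank(\cM)\le g$. One calls $\cM$ \emph{algebraically primitive} if $d\cdot\rank(\cM)=g$.

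When $d=2$, the rank one examples have genus two and were classified by McMullen \cite{McMSpin,McMSines,McMGenus2}. Eskin-McMullen-Mukamel-Wright \cite{EMMW} found a rank two example in $\cH(6)$, the \emph{$(1,1,1,7)$-locus}. Our purpose is to give a new proof that this list is complete.

\begin{theorem}[Apisa-Aulicino \cite{AA}]\label{T:main}
Let $\cM$ be an algebraically primitive invariant subvariety whose field of definition is quadratic. After marked points are forgotten, $\cM$ is a Weierstrass curve in $\cH(2)$, the Teichm\"uller curve of the regular decagon, an eigenform locus in $\cH(1,1)$, or the $(1,1,1,7)$-locus.
\end{theorem}

The proof in \cite{AA} draws on the high rank theory of Apisa-Wright \cite{AWHigh}, their work on marked points \cite{AWMarked}, the full rank classification of Mirzakhani-Wright \cite{MWFull}, and Apisa's results on cylinder rigidity \cite{ApisaCR} and on periodic points of eigenform loci \cite{ApisaPer}. It ends with a case analysis whose last case is settled by computer. None of these is used here. Apart from the results quoted above, we need only the standard facts listed at the start of Section \ref{S:Deg}.

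\vspace{.25cm}
\noindent\textbf{Outline of the Proof of Theorem \ref{T:main}.}
\vspace{.25cm}

\noindent Section \ref{S:Deg} describes the degenerations we use. Section \ref{S:Induction} reduces Theorem \ref{T:main} to the next two statements.

\begin{theorem}\label{T:rel0}
An algebraically primitive invariant subvariety with quadratic field of definition, rank two and rel zero is the $(1,1,1,7)$-locus. Here marked points are allowed.
\end{theorem}

\begin{theorem}\label{T:rel1}
No algebraically primitive invariant subvariety without marked points has quadratic field of definition, rank two and rel one.
\end{theorem}

Both rest on one observation. If a subvariety contains one way of splitting a zero of order $m$, then it contains all $m+1$ rotations of that splitting, and each rotation changes the heights of cylinders in an explicit way. In Section \ref{S:GenusTwo} we compare the three rotations at a double zero. This produces the golden ratio and determines the genus two boundary in Theorem \ref{T:rel0}, from which we rebuild the subvariety in Section \ref{S:Rel0}. In Section \ref{S:Rel1} we sum over the seven rotations at a zero of order six. Any two simple cylinders then lose the same total height, and this leads quickly to Theorem \ref{T:rel1}.

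\subsubsection*{Connection to previous work.}
The reduction to two special cases, the passage to genus two, and the comparison of two collapses in Proposition \ref{P:connected} all follow \cite{AA}. Lemma \ref{L:collapse} is a version of results in \cite{AWHigh} and \cite[Section 2]{AA}, with a parity argument in place of the boundary theory of real multiplication. Lemma \ref{L:speeds} adapts the argument by which slopes of marked points are controlled in \cite{AWMarked}. Lemma \ref{L:rigid} is a case of Apisa's cylinder rigidity \cite{ApisaCR}, and the identity in Lemma \ref{L:linear}(3) is a form of McMullen's vanishing of flux \cite{McMFlux}.

Proposition \ref{P:golden} replaces \cite[Proposition 4.1]{AA}, and its marked point is the golden point of Kumar-Mukamel \cite{KM}. Lemma \ref{L:tree} is an overcollapsing argument in the sense of Apisa-Wright \cite{AWDiamonds}, and it is the counterpart of \cite[Sublemma 5.6]{AA}. Overcollapsing is also central to Apisa's short proof of the genus three classification \cite{ApisaShort} and to the work of Saldin-Yang \cite{SY} on $\cH(6)$, who likewise meet the golden ratio when comparing heights. All the statements we borrow from these papers are proved below. To our knowledge, the comparison of rotations and the sum over them are new.

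\section{Degenerations of algebraically primitive subvarieties}\label{S:Deg}

Surfaces are connected unless we say otherwise. A \emph{singular point} is a point of $\Sigma$, and a \emph{zero} is one with cone angle greater than $2\pi$. An invariant subvariety can cross itself only along a smaller one. The surfaces we use can be perturbed off that locus, so we do not mention branches. We often use that a path which starts in $\cM$, and whose periods stay in the parallel transport of $T$, stays in $\cM$.

We view relative homology classes as functionals on $T$, and call them \emph{collinear} if they are proportional as functionals. A surface is \emph{generic} if any two elements of $H_1(X,\Sigma;K)$ with parallel periods are collinear. Generic surfaces are dense in $\cM$. An \emph{equivalence class} $\bfC$ is a maximal set of cylinders with collinear core curves $\gamma_j$. Let $\gamma_j^*$ be intersection with $\gamma_j$. The \emph{twist space} $\Twist(\bfC)$ consists of the real combinations of the $\gamma_j^*$ that lie in $T$. Its elements shear the cylinders or change their heights $h_j$. A \emph{cross curve} of a cylinder is a saddle connection that crosses it once and stays in its closure. A cylinder is \emph{simple} if each of its boundary components is one saddle connection.

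We use the following published results.

\begin{itemize}
\item[(F1)] The Galois conjugates of $V$ are linearly independent and pairwise orthogonal for the intersection form \cite[Theorem 1.5]{WrightField}.

\item[(F2)] The \emph{standard shear} $\sigma_\bfC=\sum h_j\gamma_j^*$ lies in $\Twist(\bfC)$. If it spans $\Twist(\bfC)$, then the moduli of the cylinders in $\bfC$ are commensurable. In rank one, every direction containing a cylinder is periodic \cite[Theorem 1.5, Corollary 3.4 and Section 5]{WrightCyl}.

\item[(F3)] $\cM$ contains a horizontally periodic surface on which every real tangent vector that vanishes on the horizontal core curves is a combination of their duals \cite[Lemma 8.6]{WrightCyl}.

\item[(F4)] Suppose $X_n\in\cM$ converge to a finite area surface $Y$, possibly disconnected, in the partial compactification of Mirzakhani-Wright. Then $Y$ lies in a boundary invariant subvariety $\cM'$. Along a subsequence, the collapse maps $X_n\to Y$ identify its tangent space $T'$ with the annihilator in $T$ of the vanishing cycles \cite{MWBoundary}, \cite[Theorem 1.2]{CW}.

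\item[(F5)] Suppose $\cM'$ is \emph{prime}, that is, not a product of two invariant subvarieties. Then its projection to each component is dense in an invariant subvariety $\cM_j$, and the absolute periods of any one component locally determine those of the others \cite[Theorem 1.3]{CW}.

\item[(F6)] A translation surface that is not a torus cover is a translation cover of a unique primitive surface. On a Veech surface in $\cH(2)$ that is not a torus cover, every periodic point is a Weierstrass point \cite[Theorems 2.6 and 5.1]{Moller}.

\item[(F7)] The flow along a real rel vector continues until some horizontal saddle connections shrink to points. If these form a forest, the flow converges to the surface in which they are contracted \cite{MinskyWeiss,BSW}.
\end{itemize}

For the rest of this section $\cM$ is algebraically primitive and $d\le2$. When $d=2$, the Galois conjugate of $\lambda\in K$ is written $\bar\lambda$.

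\begin{lemma}\label{L:linear}
Let $\bfC$ be an equivalence class on $X\in\cM$, and let $c$ be one of its core curves.
\begin{enumerate}
\item[(1)] $H_1(X;\bQ)$ is a $K$-vector space, and $V$ is the space of $K$-linear maps from it to $\bC$. Scalars are self-adjoint for the intersection form, so $K$-lines are isotropic and orthogonal complements of $K$-subspaces are $K$-subspaces.
\item[(2)] $p(\Twist(\bfC))$ is a line. If $\cM$ has rel zero, then $\sigma_\bfC$ spans $\Twist(\bfC)$.
\item[(3)] If $d=2$, then $V$ has no nonzero rational vector, and the core curves of $\bfC$ span $Kc$ over $\bQ$. If moreover $\bfC$ consists of two cylinders, with $\gamma_2=\lambda\gamma_1$, then $h_1+\bar\lambda h_2=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (F1), $H^1(X;\bC)$ is the orthogonal sum of the conjugates of $V$. So evaluation embeds $H_1(X;\bQ)$ in the $K$-dual of $V\cap H^1(X;K)$. The dimensions over $\bQ$ agree, and (1) follows.

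Twist vectors vanish on the $K$-hyperplane $(Kc)^\perp$. Also $p(\sigma_\bfC)\ne0$, since its pairing with the holomorphic form records the area of $\bfC$. This gives (2).

A rational vector in $V$ also lies in the conjugate of $V$, so it is zero. In particular $p(\sigma_\bfC)$ is not a multiple of a rational class, so the core curves span all of $Kc$. Finally, $p(\sigma_\bfC)$ is orthogonal to the conjugate of $V$. Hence the elements of that conjugate vanish on $h_1\gamma_1+h_2\gamma_2$, which says that $h_1+\bar\lambda h_2=0$.
\end{proof}

Let $\bfF$ be a set of horizontal cylinders on $X\in\cM$, and let $\tau$ be a vertical saddle connection in $\overline\bfF$. We call $(\bfF,\tau)$ \emph{collapsible} if
\begin{itemize}
\item[(C1)] the saddle connections in $\overline\bfF$ span a plane in $T^*$;
\item[(C2)] $\overline\bfF\ne X$; and
\item[(C3)] changing heights along some twist vector sends the heights of the cylinders in $\bfF$, and no others, to zero at the same time.
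\end{itemize}
For other directions, first apply an element of $\GL$. Let $G$ be the union of the vertical saddle connections in $\overline\bfF$. Let $Y\in\cM'$ be the limit of the path in (C3), and let $N\subseteq H_1(X;\bQ)$ be spanned by the cycles in $G$.

\begin{lemma}\label{L:collapse}
The components of $Y$ correspond to those of $X-G$, and $T'$ is the annihilator of $\tau$ in $T$. One of the following holds.
\begin{enumerate}
\item[(a)] Some rel vector is nonzero on $\tau$, $N=0$, and the rank is unchanged.
\item[(b)] Every rel vector vanishes on $\tau$, $N$ is a $K$-line, and the rank drops by one.
\end{enumerate}
The surface $Y$ has at most $d$ components. If it is connected, then $\cM'$ is algebraically primitive with field $K$. If it has two components, then the projection $\cM_j$ of $\cM'$ to either one is algebraically primitive with field $\bQ$.
\end{lemma}

\begin{proof}
The vertical flow divides $\overline\bfF$ into rectangles, whose horizontal sides lie on the frontier of $\overline\bfF$, and possibly some flow-invariant pieces bounded by edges of $G$. In the limit the rectangles flatten to segments, while $G$ and the invariant pieces are contracted. An invariant piece would contain a nonvertical saddle connection. By (F4), $T'$ would then annihilate the whole plane in (C1). But by (C2) some horizontal saddle connection on the frontier of $\overline\bfF$ survives in $Y$ with nonzero period. So there are no invariant pieces. The edges of $G$ are collinear with $\tau$ by (C1), and the first sentence follows.

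Each component of $Y$ contains a horizontal saddle connection in the image of $\bfF$, and these are collinear on $T'$. If $\cM'$ were a product, rotating one factor would make two of them nonparallel. So $\cM'$ is prime. By (F5), $p(T')$ is isomorphic to the symplectic space $p(T\cM_j)$ for each $j$. In particular its dimension is even, say $2r'$, and every component of $Y$ has genus at least $r'$.

The space $N$ lies in a $K$-line, and $H_1(Y;\bQ)=N^\perp/N$. If a rel vector is nonzero on $\tau$, then no nonzero absolute class is collinear with $\tau$. So $N=0$ and $p(T')=V$. Otherwise $T'$ maps onto a hyperplane of $V$, which has odd dimension. If $\dim_\bQ N<d$, then $N^\perp$ spans $H_1(X;\bQ)$ over $K$, so this hyperplane is isomorphic to $p(T')$, which is impossible. Hence $N$ is a $K$-line.

In both cases $H_1(Y;\bQ)$ is a $K$-vector space and $p(T')$ is its space of $K$-linear maps to $\bC$. So $Y$ has total genus $dr'$. There are therefore at most $d$ components, and if there are two, each has genus $r'$. The last two claims follow.
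\end{proof}

We next recall how a zero is split, as in Kontsevich-Zorich \cite{KZ}. Suppose $\cM$ has rel one, and fix a real rel vector $v\neq 0$. We regard $v$ as a function on $\Sigma$, defined up to an additive constant, and call $v(x)$ the \emph{speed} of $x$. Suppose that a rel path $Y_t=Y+itv$ in $\cM$ converges as $t\to0^+$ by shrinking a forest of vertical saddle connections. Let $\cM_0$ be the boundary subvariety containing the limit $Y$, and assume that $Y$ has only one zero, of order $m$.

The \emph{rays} of a tree in the forest are the vertical separatrices at its vertices that are not edges. The speed of a ray is that of its initial vertex. The rays are cyclically ordered and point alternately up and down. Together with the tree, they cut a neighborhood of it into half-discs. One obtains $Y_t$ from $Y$ by cutting along the vertical prongs at each singular point and regluing the half-discs in this pattern. At the zero there are $m+1$ ways to match rays with prongs that respect cyclic order and direction. We call these \emph{positions}.

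\begin{lemma}\label{L:split}
This splitting can be performed on any surface of $\cM_0$ and in any position, and for small $t$ the result lies in $\cM$. A horizontal cylinder of height $h$ persists with height $h-tr$. Its \emph{rate} $r$ is the largest speed of a ray entering it from the bottom, minus the smallest speed of a ray entering it from the top.
\end{lemma}

\begin{proof}
The surgery can be carried along any path in $\cM_0$, and it can be performed in any direction $\theta$ instead of the vertical. It adds $te^{i\theta}v$ to the periods, so we remain in $\cM$. Increasing $\theta$ by $2\pi$ passes to the next position at the zero and changes nothing at the regular points. The formula for the height holds because each singular point $x$ is raised by $tv(x)$.
\end{proof}

\section{Proof of Theorem \ref{T:main} assuming Theorems \ref{T:rel0} and \ref{T:rel1}}\label{S:Induction}

From now on $\cM$ is algebraically primitive and $K$ is quadratic.

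\begin{proposition}\label{P:connected}
If $\rank(\cM)\ge2$, then $\cM$ has a collapse with connected limit. If $\cM$ has positive rel, this collapse can be chosen of type (a).
\end{proposition}

\begin{proof}
We construct two collapses and show that one of them works. Take $X_0$ as in (F3). Its horizontal cylinders lie in at least two equivalence classes, since otherwise (F3) and Lemma \ref{L:linear}(2) would give $\dim V-1\le1$. By Lemma \ref{L:linear}(3), their core curves span a $K$-subspace, which is isotropic. Let $X$ be a nearby generic surface. Nonparallel cylinders that meet have nonzero intersection number, so the classes on $X$ that contain these cylinders are pairwise disjoint.

For such a class $\bfC$, let $\Delta$ be the cone of twist vectors with nonnegative coefficients. It is defined over $K$ and has $\sigma_\bfC$ in its interior. Given a facet of $\Delta$, let $\bfF$ be the set of cylinders whose coefficients vanish on it, and let $\tau$ be a cross curve of one of them. The heights of the cylinders in $\bfF$ have ratios in $K$, so genericity gives (C1). This implies (C2), since $\dim\cM>2$. Moving $\sigma_\bfC$ to the interior of the facet gives (C3).

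Choose two such pairs $(\bfF_1,\tau_1)$ and $(\bfF_2,\tau_2)$ as follows.
\begin{enumerate}
\item[(i)] If some cone $\Delta$ has dimension at least two, take two of its facets that meet in codimension two. Both collapses have type (a). Indeed, by Lemma \ref{L:linear}(2), a coefficient that vanishes on all rel vectors in $\Twist(\bfC)$ is proportional to the area, which is positive on $\Delta-\{0\}$.
\item[(ii)] Otherwise let $\bfF_1$ and $\bfF_2$ be two different classes. A nonzero real rel vector, if there is one, is a combination of duals of core curves by (F3). It is not supported on one class, since it is not a multiple of a standard shear. So we may choose $\tau_1$ and $\tau_2$ on which it is nonzero.
\end{enumerate}

Let $G_1$ and $G_2$ be the associated graphs, and suppose that $G_1$ separates $X$. By Lemma \ref{L:collapse}, $X-G_1$ has two components $X_1,X_2$, and the first collapse has limit $Y=Y_1\sqcup Y_2$. This collapse changes $\overline{\bfF}_2$ only by an affine map, so $G_2$ persists on $Y$.

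We can now collapse again, shrinking a set of cylinders $\bfF'\supseteq\bfF_2$ in the direction of $\tau_2$. In case (ii) take $\bfF'=\bfF_2$. In case (i) move the vector of heights within the first facet to the interior of its intersection with the second. On $X$, the height of each cylinder of $\bfF'$ is then a $K$-linear combination of heights from $\bfF_1$ and $\bfF_2$. By genericity its cross curves lie in the span of $\tau_1$, $\tau_2$ and a core curve. Since $\tau_1$ vanishes on $T'$, (C1) holds on $Y$.

If $G_2$ has an edge in $Y_j$, this second collapse restricts to a collapse in $\cM_j$. Condition (C2) holds in case (i) because $\cM_j$ has rank at least two, and in case (ii) because $Y_j$ meets the image of $\bfF_1$. Lemma \ref{L:collapse} with $d=1$ shows that $G_2$ does not separate $Y_j$. So $X_1-G_2$ and $X_2-G_2$ are both connected. They are adjacent along an edge of $G_1$, so $X-G_2$ is connected. Thus the collapse of $(\bfF_2,\tau_2)$ has connected limit.
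\end{proof}

\begin{lemma}\label{L:speeds}
Suppose that $\cM$ has rel zero and that $\cM'$ arises from a collapse with connected limit. Then $\cM'$ has rel one, and it still has rel one after its marked points are forgotten.
\end{lemma}

\begin{proof}
The collapse has type (b), so $\cM'$ has rel one. Suppose that its real rel vector $v$ gives all zeros speed $0$. Then the rel flow fixes the underlying surface $(Y,\omega)$ and moves the marked points $q_j$ with speeds $v_j$.

Since $\cM'$ is algebraic, the positions of the marked points along a rel orbit lie on an algebraic curve. Let $R$ be its smooth compact model, and let $\pi_j:R\to Y$ record the position of $q_j$. For $v_j\ne0$, the form $\pi_j^*\omega/v_j$ does not depend on $j$. So one translation surface covers all the surfaces $(Y,\omega/v_j)$. It is not a torus cover, because the periods of $\omega$ span a space of dimension at least four over $\bQ$.

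By (F6), the surfaces $(Y,\omega/v_j)$ have the same primitive quotient. Comparing areas shows that the nonzero $|v_j|$ are equal. After scaling, $v$ is therefore a nonzero integral class in $T'\subseteq T$. Since $p$ is injective on $T$, this contradicts Lemma \ref{L:linear}(3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main} given Theorems \ref{T:rel0} and \ref{T:rel1}]
Forgetting marked points changes neither the rank nor the field, so assume there are none. In rank one the genus is two, and McMullen's classification \cite{McMSpin,McMSines,McMGenus2} applies. We show by induction on dimension that $\cM$ is the $(1,1,1,7)$-locus if its rank is at least two. Let $\cM'$ be given by Proposition \ref{P:connected}.

If $\cM$ has positive rel, then the cycles in $G$ are null-homologous and $G$ does not separate. So $G$ is a forest, and the collapse only merges zeros. Thus $\cM'$ has no marked points and has the same rank as $\cM$. By induction it is the $(1,1,1,7)$-locus. Then $\cM$ has rank two and rel one, contrary to Theorem \ref{T:rel1}.

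If $\cM$ has rel zero and rank at least three, forget the marked points of $\cM'$. By Lemma \ref{L:speeds} the result has rel one and rank at least two, contrary to the induction hypothesis. The remaining case is Theorem \ref{T:rel0}.
\end{proof}

\section{The boundary in genus two}\label{S:GenusTwo}

In this section and the next, $\cM$ has rank two and rel zero. Let $\cM'$ arise from any collapse with connected limit. Its surfaces have genus two, and by Lemma \ref{L:speeds} they have two simple zeros $z_0,z_1$ with different speeds. We normalize the rel vector so that $v(z_0)=0$ and $v(z_1)=1$.

Let $\phi$ be the golden ratio. The \emph{golden $L$} is the surface in $\cH(2)$ formed from a unit square by attaching a $1\times\phi^{-1}$ rectangle to each of two adjacent sides and identifying opposite sides.

\begin{proposition}\label{P:golden}
The surfaces in $\cM'$ have exactly one marked point $q$. After possibly exchanging the zeros and replacing $v$ by $1-v$, its speed is $\phi$. Some rel path in $\cM'$ converges to a surface with a double zero. Every such path shrinks a tree with two edges, joining $z_0$ to $z_1$ and to $q$, and its limit is in the $\GL$ orbit of the golden $L$.
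\end{proposition}

We first record what $\cM'$ inherits from the fact that $\cM$ has no rel.

\begin{lemma}\label{L:rigid}
Let $Y\in\cM'$ be horizontally periodic, and suppose that $v$ vanishes on its horizontal saddle connections. For each horizontal cylinder, let $\Delta v$ be the speed of its top minus that of its bottom. Then $\Delta v\ne0$. The cylinders with $\Delta v>0$ and those with $\Delta v<0$ form two sets $\bfA$ and $\bfB$, each of which is a whole equivalence class on generic surfaces of $\cM$ near $Y$. Within each set, the heights are proportional to $\Delta v$ and the moduli are commensurable.
\end{lemma}

\begin{proof}
Let $X\in\cM$ be generic and near $Y$, so that $T'$ is a hyperplane in $T$. The absolute classes carried by the collapsed region lie in a $K$-line $N$. They fill $N$, because the genus drops by two, so $H_1(Y;\bQ)=N^\perp/N$. The horizontal core curves $\gamma_j$ of $Y$ span one $K$-line in this quotient. On $X$ they therefore lie in an isotropic $K$-plane $P$.

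It follows that the classes on $X$ containing these cylinders are pairwise disjoint, so their standard shears are linearly independent. These shears lie in the annihilator of $P$ in $T$, which has dimension two. The independent vectors $\sum h_j\gamma_j^*$ and $v=\sum(\Delta v)_j\gamma_j^*$ of $T'$ lie there too, where $h_j$ is the height on $Y$. By Lemma \ref{L:linear}(2), they cannot both be supported on one class. So there are exactly two classes, and both vectors are combinations of their two standard shears.

Now compare coefficients. The two classes contain no further cylinders, and within each of them both $h_j$ and $(\Delta v)_j$ are proportional to the heights on $X$. Since the rel flow preserves area, $\Delta v$ is positive on one class and negative on the other. The claim about moduli follows from (F2).
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:golden}]
By \cite{McMGenus2}, forgetting marked points turns $\cM'$ into an eigenform locus, which has surfaces of $\cH(2)$ in its closure. Choose a generic surface in $\cM'$ whose underlying surface is obtained by splitting a double zero along a short segment $\tau$. All saddle connections parallel to $\tau$ are collinear, so by (F7) the rel flow shrinks them all at once. This gives a path as in the statement.

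Now take any such path, and rotate it to have the form $Y_t=Y+itv$. The zeros are joined by a vertical segment $\tau$ of length $t$. The limit $Y$ lies in a two-dimensional algebraically primitive subvariety. So it is a Veech surface, and by (F6) its regular marked points are Weierstrass points.

By Lemma \ref{L:split} we may make any periodic direction of $Y$ horizontal, keeping the splitting vertical. Ignoring marked points, $Y$ then has a simple horizontal cylinder $D_1$ of circumference $a$ and a second cylinder $D_2$ of circumference $a+b$. By Lemma \ref{L:linear}(3), $a/b$ is irrational. Each core curve carries two regular Weierstrass points. The fifth is the midpoint of the saddle connection of length $b$, which lies on both the top and the bottom of $D_2$.

Still ignoring marked points, the six rays of $\tau$ are as follows, in cyclic order.
\[
\begin{array}{c|cccccc}
\text{ray}&1&2&3&4&5&6\\ \hline
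\text{origin}&z_1&z_1&z_1&z_0&z_0&z_0\\
\text{direction}&\text{up}&\text{down}&\text{up}&\text{down}&\text{up}&\text{down}
\end{array}
\]
Two opposite rays enter $D_1$, and the other four enter $D_2$. Let I, I$'$ and II be the positions in which $D_1$ receives the rays $\{1,4\}$, $\{3,6\}$ and $\{5,2\}$, respectively. In each position a third cylinder $D_3$ of height $t$ appears. In I and I$'$, both $D_1$ and $D_2$ lose height $t$. In II, $D_1$ gains height $t$ and $D_2$ loses it. Since area is preserved, $D_3$ has circumference $2a+b$ in I and I$'$, and $b$ in II.

Now restore the marked points. Call a horizontal cylinder of $Y_t$ \emph{thin} if its height tends to zero with $t$, and \emph{thick} otherwise. A thin cylinder has height $t\Delta v$. So in Lemma \ref{L:rigid} the thin cylinders form $\bfA$ and the thick ones form $\bfB$. Since $D_3$ is a union of thin cylinders, we obtain two rules.
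\begin{itemize}
\item[(R1)] The modulus of each thin cylinder is a rational multiple of $t/(2a+b)$ in positions I and I$'$, and of $t/b$ in position II.
\item[(R2)] In each position, the rates of the thick cylinders are a common positive multiple of their heights on $Y$.
\end{itemize}
A marked point that tends to the zero of $Y$ lies on $\tau$ or on one of the six rays. Write $x\sim y$ if $x/y$ is rational and nonzero.

\begin{sublemma}\label{SL:rays}
No such point lies on ray $1$, $3$, $4$ or $6$. Each of the rays $2$ and $5$ carries at most one, and its distance from the origin of the ray is $kt$ with $k>1$ irrational.
\end{sublemma}

\begin{proof}
A point at distance $kt$ along ray $1$, $3$, $4$ or $6$ lies in $D_1$ in one of the positions I and I$'$, and in $D_2$ in the other. In both positions, the band between it and the nearby boundary is a union of thin cylinders. By (R1), $k/a\sim1/(2a+b)\sim k/(a+b)$, which is absurd.

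Consider a point at distance $kt$ along ray $5$; ray $2$ is symmetric. In position II it lies in $D_1$, so $k\sim a/b$ and $k$ is irrational. If $k<1$, then in position I it lies in $D_3$, and (R1) makes $k$ rational. So $k>1$. In position I it then lies at height $(k-1)t$ in $D_2$, so $k-1\sim(a+b)/(2a+b)$. If a second value $k^*$ satisfied both relations, we would get $k\sim k-k^*\sim k-1$, and $k$ would be rational.
\end{proof}

\begin{sublemma}\label{SL:golden}
The surface $Y$ has no regular marked points and lies in the orbit of the golden $L$. Exactly one of the rays $2$ and $5$ carries a marked point, and for it $k=\phi$.
\end{sublemma}

\begin{proof}
Let $u$ be the speed of the marked point on ray $5$, or $0$ if there is none. Let $\ell$ be the speed of the marked point on ray $2$, or $1$ if there is none. By Sublemma \ref{SL:rays}, $u=0$ or $u>1$, and $\ell=1$ or $\ell<0$. Let $\alpha$ and $\beta$ be the largest and smallest among $0$, $1$ and the speeds of any marked points tending to the fifth Weierstrass point. The speeds that determine the rates in Lemma \ref{L:split} are as follows.
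\[
\begin{array}{c|cccc}
&\text{bottom of }D_1&\text{top of }D_1&\text{bottom of }D_2&\text{top of }D_2\\ \hline
\text{I}&1&0&\max(\alpha,u)&\min(\beta,\ell)\\
\text{II}&u&\ell&\alpha&\beta
\end{array}
\]
If a core curve of $Y$ carries a marked point, it divides $D_1$ or $D_2$ into two thick cylinders. The speeds along it are the same in both positions.

On passing from I to II, no rate in $D_2$ increases. By (R2), no rate in $D_1$ increases, and if one rate is unchanged then all are. This excludes $u>1$, $\ell<0$, where the rates in $D_1$ increase. It also excludes $u=0$, $\ell=1$, where the rates in $D_1$ decrease and those in $D_2$ are unchanged. Rotating by $\pi$ and replacing $v$ by $1-v$ if necessary, we may assume that $u>1$ and $\ell=1$.

If $D_1$ were divided, the rate of its lower half would increase. So it is not divided, and its rate goes from $1$ to $u-1$. If $D_2$ were divided, the rate of its upper half would be unchanged. Then $u-1=1$, although $u$ is irrational. So no core curve carries a marked point, in any periodic direction. Every regular Weierstrass point lies on a core curve in some direction, so none is marked.

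Hence $\alpha=1$ and $\beta=0$. The rates of $(D_1,D_2)$ are $(1,u)$ in position I and $(u-1,1)$ in position II. By (R2), their heights satisfy
\[
\frac{h_2}{h_1}=u=\frac1{u-1},\qquad\text{so}\qquad \frac{h_2}{h_1}=u=\phi.
\]
By Lemma \ref{L:linear}(3), the ratio of their circumferences is also $\phi$. This holds in every periodic direction.

Shear $Y$ so that $D_2$ contains a vertical cylinder. That cylinder is simple and has circumference $h_2$. So the other vertical cylinder has circumference $\phi h_2=h_1+h_2$, and it crosses $D_1$ only once. Thus $Y$ is the image of the golden $L$ under a diagonal matrix.
\end{proof}

It remains to exclude a marked point in the interior of $\tau$, say of speed $x\in(0,1)$. In position II, add $bv$ to the periods of $Y_t$. This gives $D_3$ a full Dehn twist, so it again has a vertical cross curve. The marked point has moved a horizontal distance $xb$ off that cross curve. Letting $t\to0$ now gives a limit with a double zero and a regular marked point, contrary to Sublemma \ref{SL:golden}.
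\end{proof}

\section{Proof of Theorem \ref{T:rel0}}\label{S:Rel0}

We first find a pair of simple cylinders, and then determine how it is attached.

\begin{lemma}\label{L:simple}
Some generic surface $X\in\cM$ has an equivalence class $\bfC$ consisting of two simple cylinders.
\end{lemma}

\begin{proof}
Take $\cM'$ from Proposition \ref{P:connected}, and consider position II in the proof of Proposition \ref{P:golden}. There are two thin cylinders, namely $D_3$ and the part of $D_1$ below $q$, and both are simple. By Lemma \ref{L:rigid} they form an equivalence class on nearby generic surfaces of $\cM$. They are still simple there. Otherwise some boundary saddle connection would be a vanishing cycle, although it is collinear with a core curve, which is not.
\end{proof}

Make $\bfC$ horizontal, with a vertical cross curve, and collapse it. Its two circumferences are incommensurable, so the cylinders share no boundary saddle connection. Thus $G$ consists of at most one cross curve in each. The collapse has type (b), so both occur. Each is crossed once by a core curve that misses the other, so $G$ does not separate.

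The limit $Y$ is therefore connected, and Proposition \ref{P:golden} applies to the subvariety $\cM'$ containing it. The cylinders become horizontal saddle connections $s_1,s_2$ on $Y$. We recover $X$ by cutting along them and inserting untwisted cylinders. Since $T=T'\oplus\bC\sigma_\bfC$, we stay in $\cM$ if we move $Y$ in $\cM'$, keeping $s_1$ and $s_2$, and insert the cylinders there.

\begin{lemma}\label{L:tree}
The saddle connections $s_1$ and $s_2$ form a tree through $z_0$, $z_1$ and $q$, and $Y$ has no other horizontal saddle connection.
\end{lemma}

\begin{proof}
Since $X$ is generic, all horizontal saddle connections on $Y$ are collinear with a core curve $c$ of $\bfC$. As an element of $T\cong V$, the rel vector $v$ of $\cM'$ has kernel $N^\perp$. This does not contain $c$, because $c$ crosses $G$ once. So after multiplying $Y$ by a real number, each horizontal saddle connection runs rightward from its slower endpoint to its faster one, and its length is the difference of their speeds. The lengths of $s_1$ and $s_2$ are incommensurable, so they join different pairs of points. This proves the first claim.

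Suppose there is a third horizontal saddle connection. The regular point $q$ is the fastest, so it lies on only one. Hence there are two from $z_0$ to $z_1$. They agree on $T'$, so they are homologous. They use both rightward prongs at $z_0$, so $q$ is joined to $z_1$. Thus $Y$ consists of two tori $E_1,E_2$ glued along the slit $[0,1]$, and $q$ is the point $\phi$ on the continuation of the slit in, say, $E_2$. One cylinder $C_1$ is inserted in one of the two copies of $[0,1]$, and the other cylinder $C_2$ is inserted in $[1,\phi]$. By Lemma \ref{L:linear}(3), their heights are $\phi h$ and $h$ for some $h>0$.

We claim that if $E_1=\bC/\Lambda$, then $E_2=\bC/\phi\Lambda$. A periodic direction on one torus is periodic on the other by (F2). Use the rel flow to make the slit short and transverse to this direction. The thick cylinders in $E_1$ and $E_2$ have rates $1$ and $\phi$, so by Lemma \ref{L:rigid} their heights have ratio $\phi$. By Lemma \ref{L:linear}(3), so do their circumferences. This holds in every periodic direction, which proves the claim.

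We may now deform $\Lambda$ to any lattice in which the slit embeds, passing through very large lattices. Take $\Lambda$ generated by $i$ and $1-\varepsilon+i\delta$, where $\varepsilon>0$ is small and $0<|\delta|\ll\varepsilon$. From here on, the slit in $E_2$ means all of $[0,\phi]$.

Suppose that $C_1$ lies between the lower bank of the slit in $E_1$ and the upper bank of the slit in $E_2$. Start with $\delta>0$, and let $\delta$ decrease through $0$. In each torus, one endpoint of the slit crosses the upper bank near its right end, and the other crosses the lower bank near its left end (Figure \ref{F:slits}). No singular points collide, so the path stays in $\cM$. Two of the four crossings occur where the tori are glued directly to each other. The other two enter $C_1$ to depth $|\delta|$ and $C_2$ to depth $\phi|\delta|$.

The heights thus become $\phi h-|\delta|$ and $h-\phi|\delta|$. But the twist space is still spanned by $\phi\gamma_1^*+\gamma_2^*$, so their ratio must still be $\phi$. This is a contradiction. If $C_1$ lies in the other copy of $[0,1]$, let $\delta$ increase through $0$ instead.
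\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[font=\small]
\draw[thick] (0,0)--(3,0);
\fill (0,0) circle (1.6pt) node[above] {$z_0$};
\fill (3,0) circle (1.6pt) node[below] {$z_1$};
\draw[->] (2.6,.8)--(2.6,.08); \node[above] at (2.6,.8) {into $E_2$};
\draw[->,very thick] (.4,-.8)--(.4,-.08); \node[below] at (.4,-.8) {into $C_1$};
\node at (1.3,.9) {$E_1$};
\draw[thick] (5,0)--(9.85,0);
\fill (5,0) circle (1.6pt) node[above] {$z_0$};
\fill (8,0) circle (1.6pt) node[below] {$z_1$};
\fill (9.85,0) circle (1.6pt) node[below] {$q$};
\draw[->,very thick] (9.2,.8)--(9.2,.08); \node[above] at (9.2,.8) {into $C_2$};
\draw[->] (5.65,-.8)--(5.65,-.08); \node[below] at (5.65,-.8) {into $E_1$};
\node at (6.8,.9) {$E_2$};
\end{tikzpicture}
\caption{The four crossings in the proof of Lemma \ref{L:tree}. The endpoints move with speed $1$ in $E_1$ and speed $\phi$ in $E_2$.}
\label{F:slits}
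\end{figure}

Define a \emph{golden surface} as follows. Take a surface in the orbit of the golden $L$. Split its zero into simple zeros $z_0,z_1$ and a marked point $q$, along a small horizontal tree whose two edges run rightward from $z_0$ to $z_1$ and to $q$, with lengths in the ratio $1:\phi$. Then insert an untwisted simple cylinder in each edge, with heights in the ratio $1:\phi$. The result lies in $\cH(6)$.

\begin{proof}[Proof of Theorem \ref{T:rel0}]
By Lemma \ref{L:tree} and (F7), the rel flow on $Y$ shrinks the tree $s_1\cup s_2$ to a double zero. Proposition \ref{P:golden} identifies the tree and the limit, and Lemma \ref{L:linear}(3) gives the ratio of the heights in $\bfC$. So $\cM$ contains a golden surface. By Lemma \ref{L:split}, it contains every golden surface whose tree is small enough.

The $\GL$ orbits of these surfaces fill a set of complex dimension four, and this set is described without reference to $\cM$. So at most one subvariety satisfies the hypotheses. The $(1,1,1,7)$-locus satisfies them by \cite{EMMW}.
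\end{proof}

\section{Proof of Theorem \ref{T:rel1}}\label{S:Rel1}

Suppose that $\cM$ has rank two, rel one and no marked points. Proposition \ref{P:connected} gives a collapse of type (a) with connected limit. Its graph $G$ is a forest, and by Theorem \ref{T:rel0} the limit lies in the $(1,1,1,7)$-locus. So $G$ is a tree through all the zeros. Late in the collapse, the surface is obtained by splitting a zero of order six along $G$.

By Lemma \ref{L:split} we may perform this splitting on any surface $Y$ of the $(1,1,1,7)$-locus. Let $Y$ be a golden surface built from the golden $L$ itself. Let $C_1,C_2$ be its two inserted cylinders, with core curves $\gamma_1,\gamma_2$ and heights $h_2=\phi h_1$. Two properties can be read off from the construction.
\begin{itemize}
\item[(P1)] Every horizontal separatrix of $Y$ that does not bound $C_1$ or $C_2$ crosses a vertical cylinder inherited from the $L$. These vertical cylinders are disjoint from $C_1$ and $C_2$, so their core curves are orthogonal to $K\gamma_1$.
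\item[(P2)] At the zero, $C_1$ and $C_2$ occupy four sectors of angle $\pi$. The gaps between these sectors have angles $2\pi$, $2\pi$, $2\pi$ and $4\pi$.
\end{itemize}

\begin{lemma}\label{L:sum}
In one of the seven positions, the rates $r_1,r_2$ of $C_1,C_2$ satisfy $r_2\ne\phi r_1$.
\end{lemma}

\begin{proof}
A simple cylinder receives one upward ray and one downward ray. Over the seven positions it receives every ray once. So for both cylinders the sum of the seven rates is
\[
S=\sum_{\text{upward rays}}\text{speed}\;-\sum_{\text{downward rays}}\text{speed}.
\]
The diameter of each half-disc runs upward from a downward ray, through some edges of $G$, to an upward ray. So the upward ray is at least as fast as the downward one, and strictly faster if there is an edge between them. Summing over the half-discs gives $2S>0$. Hence $S\ne\phi S$.
\end{proof}

Let $X\in\cM$ be the splitting of $Y$ in such a position, with $t$ small. The cylinders $C_1$ and $C_2$ are still simple on $X$. Let $\bfC$ be their equivalence class. Its twist space contains both $\sigma_\bfC$ and the standard shear $w=h_1\gamma_1^*+h_2\gamma_2^*$ from $Y$. These are independent by Lemma \ref{L:sum}. So by Lemma \ref{L:linear}(2), the rel vector $v$ lies in $\Twist(\bfC)$.

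\begin{lemma}\label{L:two}
The surface $X$ has exactly two zeros.
\end{lemma}

\begin{proof}
Lower the heights along $w$. By Lemma \ref{L:sum}, one of $C_1$ and $C_2$ reaches height zero before the other, and the remaining cylinders do not change. Shear so that this cylinder has a vertical cross curve. We obtain a collapse whose graph is a single nonseparating saddle connection. It cannot have type (b), so it merges just two zeros and preserves the rank. By Theorem \ref{T:rel0} the limit lies in $\cH(6)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:rel1}]
By Lemma \ref{L:two}, $G$ is a single edge $\tau$, and $v(\tau)\ne0$. Since $v\in\Twist(\bfC)$, some core curve $\gamma$ of $\bfC$ crosses $\tau$. Its class lies in $K\gamma_1$. So by (P1), whenever $\gamma$ leaves the neighborhood of $\tau$, it follows a boundary saddle connection of $C_1$ or $C_2$.

Suppose that $\gamma$ leaves $\tau$ through the half-disc $H$ and follows the bottom boundary of $C_j$; the case of a top boundary is symmetric. It returns through the half-disc $H'$ that shares with $H$ the upward ray entering $C_j$. This ray starts at the upper endpoint $z$ of $\tau$, and $\gamma$ runs below the level of $z$. So on its return $\gamma$ crosses either $\tau$ or the downward ray of $H'$.

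In the second case $\gamma$ leaves again along a separatrix at angle $\pi$ from the sector of $C_j$. By (P2), this separatrix bounds neither cylinder, which is impossible. So $\tau$ lies on the diameters of both $H$ and $H'$. These two half-discs then fill a neighborhood of $z$, and $z$ is a marked point. This contradicts the hypothesis.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ApisaPer} P. Apisa, \emph{Periodic points in genus two: holomorphic sections over Hilbert modular varieties, Teichm\"uller dynamics, and billiards}, arXiv:1710.05505.

\bibitem{ApisaShort} P. Apisa, \emph{A short proof of the classification of higher rank invariant subvarieties in genus three}, arXiv:2409.07603.

\bibitem{ApisaCR} P. Apisa, \emph{Invariant subvarieties of minimal homological dimension, zero Lyapunov exponents, and monodromy}, Geom. Funct. Anal. 35 (2025).

\bibitem{AA} P. Apisa and D. Aulicino, \emph{Algebraically primitive invariant subvarieties with quadratic field of definition}, arXiv:2404.10273.

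\bibitem{AWMarked} P. Apisa and A. Wright, \emph{Marked points on translation surfaces}, Geom. Topol. 25 (2021).

\bibitem{AWHigh} P. Apisa and A. Wright, \emph{High rank invariant subvarieties}, Ann. of Math. 198 (2023).

\bibitem{AWDiamonds} P. Apisa and A. Wright, \emph{Reconstructing orbit closures from their boundaries}, arXiv:2011.08807.

\bibitem{AEM} A. Avila, A. Eskin and M. M\"oller, \emph{Symplectic and isometric $\mathrm{SL}(2,\bR)$-invariant subbundles of the Hodge bundle}, J. Reine Angew. Math. 732 (2017).

\bibitem{BSW} M. Bainbridge, J. Smillie and B. Weiss, \emph{Horocycle dynamics: new invariants and eigenform loci in the stratum $\cH(1,1)$}, Mem. Amer. Math. Soc. 280 (2022).

\bibitem{CW} D. Chen and A. Wright, \emph{The WYSIWYG compactification}, J. Lond. Math. Soc. 103 (2021).

\bibitem{EMMW} A. Eskin, C. McMullen, R. Mukamel and A. Wright, \emph{Billiards, quadrilaterals and moduli spaces}, J. Amer. Math. Soc. 33 (2020).

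\bibitem{EM} A. Eskin and M. Mirzakhani, \emph{Invariant and stationary measures for the $\mathrm{SL}(2,\bR)$ action on moduli space}, Publ. Math. IH\'ES 127 (2018).

\bibitem{EMM} A. Eskin, M. Mirzakhani and A. Mohammadi, \emph{Isolation, equidistribution, and orbit closures for the $\mathrm{SL}(2,\bR)$ action on moduli space}, Ann. of Math. 182 (2015).

\bibitem{Filip} S. Filip, \emph{Splitting mixed Hodge structures over affine invariant manifolds}, Ann. of Math. 183 (2016).

\bibitem{KZ} M. Kontsevich and A. Zorich, \emph{Connected components of the moduli spaces of Abelian differentials with prescribed singularities}, Invent. Math. 153 (2003).

\bibitem{KM} A. Kumar and R. Mukamel, \emph{Real multiplication through explicit correspondences}, LMS J. Comput. Math. 19 (2016).

\bibitem{McMFlux} C. McMullen, \emph{Teichm\"uller geodesics of infinite complexity}, Acta Math. 191 (2003).

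\bibitem{McMSpin} C. McMullen, \emph{Teichm\"uller curves in genus two: discriminant and spin}, Math. Ann. 333 (2005).

\bibitem{McMSines} C. McMullen, \emph{Teichm\"uller curves in genus two: torsion divisors and ratios of sines}, Invent. Math. 165 (2006).

\bibitem{McMGenus2} C. McMullen, \emph{Dynamics of $\mathrm{SL}_2(\bR)$ over moduli space in genus two}, Ann. of Math. 165 (2007).

\bibitem{MinskyWeiss} Y. Minsky and B. Weiss, \emph{Cohomology classes represented by measured foliations, and Mahler's question for interval exchanges}, Ann. Sci. \'Ec. Norm. Sup\'er. 47 (2014).

\bibitem{MWBoundary} M. Mirzakhani and A. Wright, \emph{The boundary of an affine invariant submanifold}, Invent. Math. 209 (2017).

\bibitem{MWFull} M. Mirzakhani and A. Wright, \emph{Full-rank affine invariant submanifolds}, Duke Math. J. 167 (2018).

\bibitem{Moller} M. M\"oller, \emph{Periodic points on Veech surfaces and the Mordell-Weil group over a Teichm\"uller curve}, Invent. Math. 165 (2006).

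\bibitem{SY} P. Saldin and R. Yang, \emph{Rank 2 affine invariant subvarieties in $\cH(6)$}, arXiv:2608.02855.

\bibitem{WrightField} A. Wright, \emph{The field of definition of affine invariant submanifolds of the moduli space of abelian differentials}, Geom. Topol. 18 (2014).

\bibitem{WrightCyl} A. Wright, \emph{Cylinder deformations in orbit closures of translation surfaces}, Geom. Topol. 19 (2015).

\end{thebibliography}

\end{document}
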